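# The Lyapunov function PDE of a mass-action system: existence at degenerate equilibria and counterexamples to the Fang–Gao conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Gao conjectured that the "Lyapunov function PDE" of every mass-action system with a stable positive equilibrium has a solution that is a Lyapunov function. We disprove this with a bimolecular two-species network, for every choice of its rate constants. We then study the local problem. For an arbitrary network, we construct a $C^2$ Lyapunov solution near any asymptotically stable equilibrium whose spectrum on the imaginary axis is empty, a simple zero, or a simple conjugate pair. This condition is sharp among linearizations with semisimple critical eigenvalues: each of the others occurs in a system with no $C^1$ Lyapunov solution on any neighbourhood of the equilibrium.

## 1. Introduction

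### 1.1 The problem

Consider reactions $y_i\to y_i'$ among $n$ species, with rate constants $k_i>0$, and put $\zeta_i=y_i'-y_i$. The mass-action system is
$$\dot x=b(x)=\sum_i k_ix^{y_i}\zeta_i .$$
Let $S$ be the span of the $\zeta_i$. Its dimension $d$ is the *rank*. Fix a positive equilibrium $x^*$, and put $\mathcal P=(x^*+S)\cap\mathbb R^n_{>0}$ and $A=Db(x^*)|_S$. Stability, neighbourhoods and gradients are always taken relative to $\mathcal P$.

The Lyapunov function PDE of Fang and Gao [1] is
$$H(x,\nabla f(x))=0,\qquad H(x,P)=\sum_i k_ix^{y_i}\big(e^{\zeta_i\cdot P}-1\big).\tag{1}$$
It involves only derivatives along $S$, so a solution on the orthant restricts to a solution on $\mathcal P$.

A **local Lyapunov solution** is a $C^1$ solution of (1) near $x^*$ that has a strict local minimum at $x^*$. It is **strict** if $b\cdot\nabla f<0$ on a punctured neighbourhood of $x^*$. It is **global** if it is a $C^1$ solution on all of $\mathcal P$.

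Fang and Gao pose (1) for $C^1$ functions on the orthant, with a boundary condition that depends on a choice of "boundary complex sets". They conjecture [1, §7] that for every system with a stable positive equilibrium, a suitable choice yields a solution that is a Lyapunov function. The boundary condition plays no role here. It is void for local solutions, and our non-existence results hold without it.

### 1.2 Previously known results

Fang and Gao [1] proved the conjecture for complex-balanced systems, for rank-one systems under nondegeneracy and boundary hypotheses, and for species-disjoint unions of these. Wu, Lu and Gao [2] and Lu and Gao [3] added "complex-balanced-produced" networks and certain compounds of them.

The stability criterion in these papers requires a solution with positive definite Hessian $Q$ at $x^*$. The quadratic terms of (1) then give $A^TQ+QA=-QH_{PP}(x^*,0)Q<0$. So the criterion can apply only to linearly stable equilibria.

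Equation (1) is also the Hamilton–Jacobi equation of the Freidlin–Wentzell quasipotential, which solves it in a weak sense [4, 5, 6]. For diffusions, Day and Darden [7] proved that the quasipotential is smooth near a linearly stable equilibrium. Mou, Qi, Shen and Yi [8] extended this to normally contracting invariant manifolds. For an equilibrium, their hypothesis is again linear stability.

Non-differentiable quasipotentials are familiar in physics, including near codimension-two bifurcations and in chemical models [9, 10, 11]. I know of no earlier disproof of the conjecture, and of no general existence theorem for classical solutions at non-hyperbolic equilibria in rank greater than one.

### 1.3 New results

The *critical spectrum* of $A$ is the list of its eigenvalues on the imaginary axis, counted with algebraic multiplicity. Call $A$ **elementary** if this list is empty, or is $\{0\}$, or is $\{i\omega,-i\omega\}$ with $\omega>0$.

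**Theorem 1 (existence).** *Let $x^*$ be an asymptotically stable positive equilibrium of any mass-action system, and suppose that $A$ is elementary. Then there is a strict local Lyapunov solution of class $C^2$. Its germ at $x^*$ is unique up to an additive constant. If the critical spectrum is $\{0\}$, the germ is $C^k$ for every finite $k$. If the critical spectrum is empty, the germ is analytic.*

Nothing is assumed about the structure of the network or the order of the degeneracy. The case of empty critical spectrum is the unstable-manifold argument of [7] applied to (1). The two degenerate cases are new.

**Corollary.** *A strict $C^2$ local Lyapunov solution exists at every asymptotically stable positive equilibrium of a rank-one system, and of a rank-two system whose reactant complexes are at most bimolecular.*

The solutions in [1] are global, whereas those of Theorem 1 are local. The next theorem shows that this is unavoidable.

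**Theorem 2 (the conjecture is false).** *For every choice of positive rate constants, the network*
$$0\rightleftharpoons X,\qquad 0\rightleftharpoons Y,\qquad X+Y\to0$$
*has a globally exponentially stable positive equilibrium and has no global Lyapunov solution.*

Even the local form of the conjecture fails, and the spectral hypothesis of Theorem 1 is sharp.

**Theorem 3 (no local solution).**

*(a) Consider the reversible rank-two network*
$$X+Y_1+Y_2\rightleftharpoons Y_1+Y_2,\qquad 2X\rightleftharpoons3X,\qquad 2Y_1+Y_2\rightleftharpoons3Y_1,\qquad Y_1+2Y_2\rightleftharpoons3Y_2,$$
*with all forward constants equal to $3$ and all backward constants equal to $1$. The equilibrium $(1,1,1)$ is globally asymptotically stable in its class and has no local Lyapunov solution.*

*(b) Let $A$ be a real matrix that is not elementary, with $\sup_{t\ge0}\|e^{tA}\|<\infty$. Then some mass-action system has an asymptotically stable positive equilibrium, with linearization similar to $A$, that has no local Lyapunov solution.*

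Thus, when the critical eigenvalues are semisimple, the local conjecture holds for all asymptotically stable equilibria with linearization $A$ if and only if $A$ is elementary. Part (a) also shows that "bimolecular" cannot be replaced by "trimolecular" in the Corollary. Linearizations with a nontrivial Jordan block on the imaginary axis are not classified here.

## 2. Two standard lemmas

Use affine coordinates $u\in\mathbb R^d$ on $\mathcal P$ centred at $x^*$, with dual coordinates $P$. Call a smooth function $H(u,P)$ **admissible** if $H(u,0)=0$, $H_{PP}>0$, and $H$ is superlinear in $P$. Its *drift* is $b=H_P(\cdot,0)$.

The Hamiltonian in (1) is admissible. Indeed, the $\zeta_i$ span $S$, and $b(x^*)=0$ is a linear relation among them with positive coefficients. Hence each $P\neq0$ has $\zeta_i\cdot P>0$ for some $i$.

If $f$ is a solution, strict convexity gives
$$b\cdot\nabla f<H(u,\nabla f)=0\quad\text{wherever }\nabla f\ne0.\tag{2}$$
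This is the dissipation inequality of [1]. If $0$ is asymptotically stable, it follows that any solution whose gradient does not vanish on a punctured neighbourhood of $0$ is a strict local Lyapunov solution.

A *characteristic* of $f$ is a solution of Hamilton's equations $\dot u=H_P$, $\dot P=-H_u$ that lies in the graph of $\nabla f$. The next two lemmas are classical in substance (compare [4, 8]). We include proofs because we need them for solutions that are only $C^1$.

**Lemma 4.** *Let $H$ be admissible and let $f\in C^1(U)$ solve $H(u,\nabla f)=0$. A solution of Hamilton's equations that meets the graph of $\nabla f$ stays in that graph as long as $u(t)\in U$. Along a characteristic,*
$$\int_{t_0}^{t_1}\Big[(\dot\xi-H_{Pu}\xi)^TH_{PP}^{-1}(\dot\xi-H_{Pu}\xi)-\xi^TH_{uu}\xi\Big]dt\ \ge\ 0\tag{3}$$
*for every $C^1$ function $\xi$ that vanishes at $t_0$ and $t_1$. Here $H_{Pu}$ is the $u$-Jacobian of $H_P$.*

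*Proof.* The Legendre transform $L(u,v)$ of $H$ is smooth. It satisfies $L(u,v)\ge\nabla f(u)\cdot v$, with equality when $v=H_P(u,\nabla f(u))$.

By Peano's theorem, a $C^1$ solution $\gamma$ of $\dot\gamma=H_P(\gamma,\nabla f(\gamma))$ passes through each point of $U$. By the inequality above, $\gamma$ minimizes $\int L\,dt$ among curves in $U$ with the same endpoints. The du Bois-Reymond form of the Euler–Lagrange equation shows that $P=L_v(\gamma,\dot\gamma)=\nabla f(\gamma)$ is $C^1$ and satisfies $\dot P=L_u=-H_u$.

Hence the set of times at which a Hamiltonian orbit lies in the graph is open. It is also closed, which proves the first claim. The left side of (3) is the second variation of $\int L\,dt$ at a minimizer, written in terms of $H$. ∎

**Lemma 5.** *Let $H$ be admissible, let $0$ be asymptotically stable for its drift, and let $f$ be a local Lyapunov solution. The characteristic through any point sufficiently near $0$ tends to the origin as $t\to-\infty$. Any two local Lyapunov solutions differ by a constant near $0$.*

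*Proof.* Take a small closed ball $B$ about $0$, inside the basin of attraction, on which $0$ is the only minimizer of $f$. Let $u\in B$ satisfy $f(u)<\min_{\partial B}f$, and let $(\gamma,P)$ be the characteristic with $\gamma(0)=u$.

By strict convexity, $\frac d{dt}f(\gamma)=P\cdot H_P\ge0$, with equality only when $P=0$. So $\gamma$ stays in $B$ for $t\le0$. On the compact invariant $\alpha$-limit set, $f$ is constant, and hence $P=0$. The projection of this set is therefore invariant under $\dot u=b(u)$, so it contains $0$. Thus $f(\gamma(t))\to f(0)$ and $\gamma(t)\to0$ as $t\to-\infty$.

If $g$ is another solution on $B$, convexity gives
$$\tfrac d{dt}(g-f)(\gamma)=(\nabla g-\nabla f)\cdot H_P(\gamma,\nabla f)\le H(\gamma,\nabla g)-H(\gamma,\nabla f)=0 .$$
So $(g-f)(u)\le(g-f)(0)$. If $g$ is also a local Lyapunov solution, exchange the roles of $f$ and $g$. ∎

## 3. Proof of Theorem 1

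Uniqueness is Lemma 5. By (2), it suffices to construct a solution whose gradient vanishes only at $0$.

Since $0$ is stable, $A$ has no eigenvalue with positive real part. Write $u=(s,z)\in\mathbb R^c\times\mathbb R^{d-c}$ and $P=(p,q)$, in such a way that $A=A_0\oplus A_-$. Here $A_0$ has its spectrum on the imaginary axis and $A_-$ has its spectrum in the open left half-plane.

### 3.1 Reduction to the centre manifold

The following proposition reduces the PDE to $c$ variables. It uses the geometry of Hamiltonian centre manifolds, for which see [12].

**Proposition 6.** *Fix $k\geq 2$. There is a $C^k$ function $h(s,p)$ near $0\in\mathbb R^{2c}$ such that*
$$h(s,0)=0,\qquad h_p(s,0)=b_0(s),\qquad h_{pp}(0,0)>0,\tag{4}$$
*where $b_0$ is the restriction of $b$ to a centre manifold, and such that the following holds. Suppose that $g\in C^j$, with $2\le j\le k$, solves $h(s,\nabla g)=0$ near $0$, and that $\nabla g$ vanishes exactly at $0$. Then (1) has a $C^j$ solution near $0$ whose gradient vanishes exactly at $0$.*

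*Proof.* If $c=d$, take $h=H$. Assume $c<d$. All auxiliary objects below can be chosen of any prescribed finite smoothness, and we choose it well above $k$.

*Step 1: coordinates.* Take a local centre manifold $z=\phi(s)$ of $b$. Replace $z$ by $z-\phi(s)$, and transform $P$ as a covector. Then $\{z=0\}$ is invariant and $b(s,0)=(b_0(s),0)$. The quadratic part of $H$ is
$$H_2=P\cdot Au+\tfrac12P^TDP,\qquad D=H_{PP}(0,0)>0 .$$

The linearized Hamiltonian system is $\dot u=Au+DP$, $\dot P=-A^TP$. Its unstable space $E^u$ consists of the vectors
$$P=(0,q),\qquad u=\int_0^\infty e^{tA}De^{tA^T}P\,dt .$$
The $z$-component of such a vector is $\Gamma q$, where $\Gamma=\int_0^\infty e^{tA_-}D_{22}\,e^{tA_-^T}dt>0$ and $D_{22}$ is the lower diagonal block of $D$.

The stable space is $E^s=\{s=0,\,P=0\}$. The centre space $E^c$ has dimension $2c$, lies in $\{q=0\}$, and contains $\{z=0,\,P=0\}$. So $E^c=\{q=0,\ z=Cp\}$ for some matrix $C$. Therefore
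$$E^c\oplus E^u=\{q=\Gamma^{-1}(z-Cp)\}.$$

*Step 2: the centre-unstable manifold.* Replace $H$ by $H_2+\chi(\cdot/\varepsilon)(H-H_2)$, where $\chi$ is a compactly supported cutoff equal to $1$ near $0$. This does not change $H$ near $0$. The nonlinear part of the Hamiltonian vector field now has compact support and derivative $O(\varepsilon)$.

We use the global centre-unstable manifold theorem [13]. For small $\varepsilon$, it says that the points whose backward orbits have bounded $E^s$-component form an invariant manifold $W$. This manifold is a graph over $E^c\oplus E^u$, has the prescribed smoothness and a small Lipschitz constant, and is tangent to $E^c\oplus E^u$ at $0$.

The subspace $\{z=0,\,P=0\}\subset E^c$ remains invariant after the cutoff, so it lies in $W$. Hence, near $0$,
$$W=\{q=\Phi(s,z,p)\},\qquad \Phi(s,0,0)=0,\qquad \Phi_z(0)=\Gamma^{-1}.\tag{5}$$
Define
$$h(s,p)=H\big(s,0,p,\Phi(s,0,p)\big).$$
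The two identities in (4) follow from (5) and $b(s,0)=(b_0(s),0)$. The quadratic part of $h$ is $p\cdot A_0s+\frac12P^TDP$ with $P=(p,-\Gamma^{-1}Cp)$. So $h_{pp}(0,0)>0$.

*Step 3: the symplectic form on $W$.* Let $\Omega=dP\wedge du$. Fix $\eta>0$ with $3\eta<\min|\operatorname{Re}\operatorname{spec}A_-|$, and take $\varepsilon$ small in terms of $\eta$. Consider the variational equation along the orbit of a point $w\in W$.

A solution tangent to $W$ is bounded by a constant times its $(E^c\oplus E^u)$-component. By Gronwall's inequality it is therefore $O(e^{\eta|t|})$ as $t\to-\infty$. On the other hand, exponential dichotomies persist under uniformly small perturbations, with the same dimensions and nearly the same exponents [14]. So there is a space $F_w$ of dimension $d-c$ of initial vectors whose solutions are $O(e^{-2\eta|t|})$ as $t\to-\infty$.

Since the flow preserves $\Omega$, we obtain $\Omega(F_w,T_wW)=0$ and $\Omega(F_w,F_w)=0$. As $W$ has codimension $d-c$, the first identity says that $F_w$ is the symplectic orthogonal of $T_wW$. The second then gives $F_w\subset T_wW$. Thus $F$ is the kernel of $\Omega|_W$, and $F_0=E^u$.

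The kernel of a closed two-form of constant rank is integrable, and the form descends to the local leaf space. The function $H$ is constant on the leaves: its Hamiltonian vector field $X_H$ is tangent to $W$, so $dH(v)=\pm\Omega(X_H,v)=0$ for $v\in F$.

Since $\Gamma$ is invertible, $\Sigma=W\cap\{z=0\}$ is a local transversal to the leaves. It has coordinates $(s,p)$, and $\Omega|_\Sigma=dp\wedge ds$. If $\Pi:W\to\Sigma$ is the local projection along the leaves, then
$$\Omega|_W=\Pi^*(dp\wedge ds),\qquad H|_W=h\circ\Pi .\tag{6}$$

*Step 4: lifting $g$.* Put $\Lambda_0=\{p=\nabla g(s)\}\subset\Sigma$ and $\Lambda=\Pi^{-1}(\Lambda_0)$. Then $\Lambda$ is a $C^{j-1}$ manifold of dimension $d$. By (6), it is Lagrangian and lies in $\{H=0\}$.

Its tangent space at $0$ is $T_0\Lambda_0\oplus E^u$. Under projection to $u$-space, the first summand maps onto $\{z=0\}$ and the second onto a complement of it. So near $0$, $\Lambda$ is the graph of a closed $C^{j-1}$ one-form. That is, $\Lambda=\{P=\nabla f(u)\}$ for a $C^j$ solution $f$ of (1) with $\nabla f(0)=0$.

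Finally, suppose $\nabla f(s,z)=0$. Then $\Phi(s,z,0)=0$, and (5) forces $z=0$. The point $(s,0,0,0)$ then lies in $\Lambda\cap\Sigma=\Lambda_0$. Hence $\nabla g(s)=0$, and $s=0$. ∎

### 3.2 Critical spectrum empty or $\{0\}$

If $c=0$, then $\Lambda=W$ is locally the unstable manifold of a hyperbolic equilibrium of an analytic vector field. So $f$ is analytic.

If $c=1$, write $h=p\,h_1(s,p)$. By (4), $h_1(s,0)=b_0(s)$ and $\partial_ph_1(0,0)>0$. The implicit function theorem gives a $C^{k-1}$ function $p(s)$ with $p(0)=0$ and $h_1(s,p(s))=0$. If $p(s)=0$, then $b_0(s)=0$, and so $s=0$ because the equilibrium is isolated. Now apply Proposition 6 to $g(s)=\int_0^sp$.

### 3.3 Critical spectrum $\{\pm i\omega\}$

We use Lyapunov's centre theorem [15, §13]. It concerns an analytic system with one simple pair of imaginary eigenvalues and all other eigenvalues in the open left half-plane. It states that either some Lyapunov coefficient is nonzero, or a local invariant surface through the equilibrium is filled with periodic orbits.

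Asymptotic stability excludes the second alternative and forces the first nonzero coefficient to be negative. Its index $m\ge1$ depends only on the Taylor series of $b$, so we may take $k$ in Proposition 6 large in terms of $m$. After a polynomial normal-form change of $s$, which preserves the form of (4), the field $b_0$ reads in polar coordinates
$$\dot r=-\ell r^{2m+1}+O(r^{2m+2}),\qquad\dot\theta=\omega+O(r),\qquad \ell,\omega>0 .\tag{7}$$
Let $e_r,e_\theta$ be the polar unit vectors. The next lemma and Proposition 6 complete the proof of Theorem 1.

**Lemma 7.** *Let $h$ be sufficiently smooth and satisfy (4) and (7). Then $h(s,\nabla g)=0$ has a $C^2$ solution near $0$ with*
$$\big|\nabla g-\psi\, r^{2m+1}e_r\big|\le Cr^{4m+1},$$
*where the function $\psi$ lies between two positive constants.*

*Proof.* We blow up the origin, average in $\theta$, and use a cone argument in the spirit of McGehee [16]. In Steps 1 and 2, $O(r)$ denotes $r$ times a function that is $2\pi$-periodic in $\theta$ and at least $C^2$ up to $r=0$.

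*Step 1: blow-up.* Write $h=b_0\cdot p+p^TG(s,p)\,p$, and put $a(\theta)=e_r^TG(0,0)e_r>0$. We may divide $h$ by $\omega$, rescale $s$, and replace $h(s,p)$ by $\lambda^{-1}h(s,\lambda p)$ with $\lambda>0$. In this way we arrange that $\omega=\ell=1$ and that $a$ has mean $1$.

Substituting $p=r^{2m+1}\mu\,e_r+r^{4m+1}\sigma\,e_\theta$ gives
$$h=r^{4m+2}\big[\sigma-\mu+a(\theta)\mu^2+O(r)\big].$$
For $|\mu-1|\le\frac12$ and small $r$, the implicit function theorem solves $h=0$ by
$$\sigma=F(r,\theta,\mu)=\mu-a(\theta)\mu^2+O(r).$$
The momenta conjugate to $r$ and $\theta$ are $p_r=r^{2m+1}\mu$ and $p_\theta=r^{4m+2}\sigma$. So this part of $\{h=0\}$ is the hypersurface $\{p_\theta+K=0\}$, where
$$K(r,\theta,p_r)=-r^{4m+2}F(r,\theta,r^{-2m-1}p_r).$$
The Hamiltonian flow of $p_\theta+K$ has $\theta$ as its time, and satisfies $r'=K_{p_r}$ and $p_r'=-K_r$. With $\tau=\log r$, these equations become
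$$\tau'=-r^{2m}F_\mu=r^{2m}\big[2a\mu-1+O(r)\big],$$
$$\mu'=r^{2m}\big[(4m+2)F+rF_r\big]=r^{2m}\big[(4m+2)(\mu-a\mu^2)+O(r)\big].$$

*Step 2: averaging.* Let $\alpha(\theta)$ be a periodic primitive of $a-1$. Introduce the new variables
$$\tau-2\mu r^{2m}\alpha(\theta),\qquad \mu+(4m+2)\mu^2r^{2m}\alpha(\theta),$$
and call them $\tau$ and $\mu$ again, with $r=e^\tau$. Then
$$\tau'=r^{2m}\big[2\mu-1+O(r)\big],\qquad \mu'=r^{2m}\big[(4m+2)\mu(1-\mu)+O(r)\big].\tag{8}$$
Choose $\delta>0$ small and then $\tau_0$ very negative, so that the following hold on the strip $\{\tau<\tau_0,\ |\mu-1|\le\delta\}$.

* We have $\frac12r^{2m}\le\tau'\le2r^{2m}$.
* The vector field points strictly into the strip along $\mu=1\pm\delta$.
* The Jacobian of (8) with respect to $(\tau,\mu)$ is $r^{2m}(M+E)$, where $|E_{ij}|\le\frac1{10}$ and
$$M=\begin{pmatrix}2m&2\\0&-(4m+2)\end{pmatrix}.$$

*Step 3: trapped solutions.* Call a solution *trapped* if it stays in the strip for all earlier $\theta$. Such a solution has $r^{2m}\asymp1/|\theta|$ as $\theta\to-\infty$.

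Fix $(\tau,\theta)$. The values $\mu\in[1-\delta,1+\delta]$ whose backward solutions leave through the top of the strip form a nonempty relatively open set. The same holds for the bottom, and the two sets are disjoint. By connectedness, some value of $\mu$ gives a trapped solution.

Let $\Delta=(\Delta_1,\Delta_2)$ be the difference of two distinct trapped solutions. Averaging the Jacobian over the segment between them gives $\Delta'=\rho\,(M+E)\Delta$. Here $\rho$ is the mean of $r^{2m}$ on the segment, and again $|E_{ij}|\le\frac1{10}$. Since $\int_{-\infty}\rho\,d\theta=\infty$, we may use $\int\rho\,d\theta$ as a time variable on a negative half-line. Denote its derivative by a dot. Then
$$\tfrac12(\Delta_2^2-\Delta_1^2)^{\textstyle\cdot}\le(-6m+\tfrac25)\Delta_2^2<0\quad\text{when }|\Delta_2|=|\Delta_1|,$$
$$\tfrac12(\Delta_2^2)^{\textstyle\cdot}\le-(4m+1)\Delta_2^2\quad\text{when }|\Delta_2|\ge|\Delta_1|.$$
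So the cone $|\Delta_2|\ge|\Delta_1|$ is backward invariant, and inside it $|\Delta_2|$ is unbounded in backward time. But $|\Delta_2|\le2\delta$. Hence $|\Delta_2|<|\Delta_1|$ at all times.

It follows that the trapped value $\mu=\psi(\tau,\theta)$ is unique. It is therefore $2\pi$-periodic in $\theta$ and $1$-Lipschitz in $\tau$, and its graph is locally invariant under (8).

*Step 4: $\psi$ is $C^1$.* The slope $\nu=\Delta_2/\Delta_1\in(-1,1)$ satisfies
$$\dot\nu=E_{21}-(6m+2+E_{11}-E_{22})\nu-(2+E_{12})\nu^2 .$$
On $[-1,1]$, the $\nu$-derivative of the right side is at most $-3$. So any equation of this form has at most one solution that stays in $[-1,1]$ on a negative half-line.

Let $\tau_1\ne\tau_2$ both tend to $\tau$, with $\theta$ fixed. The corresponding trapped solutions converge locally uniformly to the one through $(\tau,\theta)$. The coefficients $\rho$ and $E$ converge to those of its variational equation. Every subsequential limit of the slopes solves the same limiting equation and stays in $[-1,1]$. Hence
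$$\frac{\psi(\tau_1,\theta)-\psi(\tau_2,\theta)}{\tau_1-\tau_2}$$
converges. So $\psi(\cdot,\theta)$ is strictly differentiable at every point, and is therefore $C^1$.

The graph of $\psi$ is swept out from these $C^1$ curves by the flow, so $\psi$ is $C^1$ in both variables. Both $\psi_\tau$ and $\psi_\theta=\mu'-\psi_\tau\tau'$ are bounded.

*Step 5: the solution.* The change of variables in Step 2 differs from the identity by at most $Cr^{2m}$, together with its first derivatives in $(\tau,\theta,\mu)$. So in the original variables, for small $r$, the invariant surface is still a $C^1$ graph $\mu=\psi(\tau,\theta)$. This $\psi$ is close to $1$ and has bounded first derivatives. Put
$$p(s)=r^{2m+1}\psi\,e_r+r^{4m+1}F(r,\theta,\psi)\,e_\theta,\qquad p(0)=0.$$
Then $|p|\le Cr^{2m+1}$ and $|Dp|\le Cr^{2m}$, so $p$ is $C^1$ at the origin too. It satisfies $h(s,p(s))=0$.

Away from the origin, the graph of $p$ is a surface in $\{p_\theta+K=0\}$ that is tangent to the nonvanishing Hamiltonian vector field $X$ of $p_\theta+K$. For any vector $v$ tangent to this surface, $\Omega(X,v)=\pm d(p_\theta+K)(v)=0$. So the surface is Lagrangian. By continuity, the form $p\cdot ds$ is closed on a whole disc about $0$. Hence $p=\nabla g$ with $g\in C^2$. ∎

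### 3.4 Proof of the Corollary

In rank one, $A$ is always elementary. In rank two, $A$ is elementary unless it is nilpotent. So it suffices to show that a planar vector field of degree at most two has no asymptotically stable equilibrium with nilpotent linear part.

If $A=0$, then $b$ is even, so $-u(-t)$ is a solution whenever $u(t)$ is. A nonzero solution tending to $0$ then yields one emanating from $0$, which contradicts stability.

If $A\neq0$, choose coordinates in which
$$\dot u_1=u_2+\alpha u_1^2+u_2l_1(u),\qquad\dot u_2=\beta u_1^2+u_2l_2(u),$$
with $l_1$ and $l_2$ linear. If $\beta=0$, the $u_1$-axis is invariant and carries the equation $\dot u_1=\alpha u_1^2$, which is not asymptotically stable.

If $\beta\ne0$, consider small $u\neq0$ with $\dot u_1=0$. At such points $u_2=O(u_1^2)$, so $\dot u_2$ has the sign of $\beta$. Thus $b$ omits a direction near $0$ and has index $0$. But an asymptotically stable planar equilibrium has index $1$. ∎

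## 4. Proof of Theorem 2

Dividing all rate constants by that of $X+Y\to0$ does not change the solutions of (1). So we may write the system as
$$\dot x=\lambda_1-\mu_1x-xy,\qquad\dot y=\lambda_2-\mu_2y-xy .$$
The closed quadrant is convex and forward invariant. On it, the Jacobian
$$\begin{pmatrix}-\mu_1-y&-x\\-y&-\mu_2-x\end{pmatrix}$$
has $\ell^1$ logarithmic norm $-\min(\mu_1,\mu_2)$. So the flow contracts $\ell^1$ distances exponentially, and there is a unique, globally exponentially stable equilibrium. It is positive because $\lambda_1,\lambda_2>0$.

The Hamiltonian is
$$H=\lambda_1(e^p-1)+\lambda_2(e^q-1)+\mu_1x(e^{-p}-1)+\mu_2y(e^{-q}-1)+xy(e^{-p-q}-1).$$
Suppose that $f$ is a global Lyapunov solution. We find a characteristic along which $f$ grows faster than the PDE allows.

For small $\varepsilon>0$, the function $f-\varepsilon(x+y)$ has an interior minimum on a small disc about the equilibrium. At that point $f_x=f_y=\varepsilon$. Let $(x,y,p,q)(t)$, for $0\le t<T$, be the maximal solution in $\mathbb R^4$ of Hamilton's equations that starts at this point with $p=q=\varepsilon$.

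*Step 1: the orbit is a characteristic.* Put
$$v=xe^{-p},\quad w=ye^{-q},\quad\alpha=\lambda_1e^p,\quad\beta=\lambda_2e^q,\quad\tilde x=x+\mu_2,\quad\tilde y=y+\mu_1 .$$
Hamilton's equations give
$$\begin{aligned}
\dot x&=\alpha-\mu_1v-vw,&\dot p&=\tilde y-(\mu_1+w)e^{-p},&\dot v&=\lambda_1-\tilde yv,\\
\dot y&=\beta-\mu_2w-vw,&\dot q&=\tilde x-(\mu_2+v)e^{-q},&\dot w&=\lambda_2-\tilde xw .
\end{aligned}$$
By the last column, $v$ and $w$ stay positive, and hence so do $x$ and $y$. By Lemma 4, the orbit lies in the graph of $\nabla f$ on all of $[0,T)$.

Since $\tilde y\ge\mu_1$ and $\tilde x\ge\mu_2$, the last column also shows that $v$ and $w$ are bounded. Moreover,
$$\dot p=\mu_1(1-e^{-p})+y(1-e^{-p-q}),$$
and similarly for $\dot q$. So $p$ and $q$ stay positive and increase. Using also $H=0$, we have, uniformly on $[0,T)$,
$$\dot x=\alpha+O(1),\quad\dot y=\beta+O(1),\quad\dot p=\tilde y+O(1),\quad\dot q=\tilde x+O(1),\quad\alpha+\beta=\tilde x\tilde y+O(1).\tag{9}$$
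Put $N=\tilde x+\tilde y$ and $R=\sqrt{\alpha\beta}$. Note that $N\ge\mu_1+\mu_2$.

*Step 2: $T<\infty$.* Suppose $T=\infty$. Since $\dot p\ge\mu_1(1-e^{-\varepsilon})$ and $\dot q\ge\mu_2(1-e^{-\varepsilon})$, both $p$ and $q$ tend to infinity. So for large $t$ we have $\dot N\ge R$ and $\dot R/R=(\dot p+\dot q)/2\ge N/4$. Then
$$\tfrac d{dt}(NR)\ge\tfrac14(R^2+N^2R)\ge\tfrac14(R^2)^{1/3}(N^2R)^{2/3}=\tfrac14(NR)^{4/3}.$$
This forces blow-up in finite time, a contradiction.

*Step 3: growth along the characteristic.* By (9) and the inequality $4\tilde x\tilde y\le N^2$,
$$\frac d{dt}\log\frac{N^2}R=\frac{2\tilde x\tilde y}N-\frac N2+O(1)\le C .$$
Since $T<\infty$, we get $\alpha\beta\ge c_0N^4$ for some $c_0>0$. Also $\alpha+\beta\le C'N^2$ by (9). Hence
$$\alpha\asymp N^2,\qquad\beta\asymp N^2 .$$
The orbit is unbounded because $T<\infty$, and $\alpha$ is increasing. So $N\to\infty$ as $t\to T$. By (9), $\tilde x\tilde y\asymp N^2$, so both $x$ and $y$ tend to infinity.

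Near $T$ we therefore have $\dot x,\dot y>0$ and $p,q=2\log N+O(1)$. Consequently
$$\tfrac d{dt}f(x,y)=p\dot x+q\dot y=\big(2\log N+O(1)\big)\dot N ,$$
and integration gives
$$f(x(t),y(t))=2N\log N+O(N).\tag{10}$$

*Step 4: an upper bound.* At any point with $x,y\ge1$, the PDE gives
$$\lambda_1e^{f_x}+\lambda_2e^{f_y}\le\lambda_1+\lambda_2+\mu_1x+\mu_2y+xy\le Cxy .$$
So $f_x$ and $f_y$ are at most $\log x+\log y+C'$. Integrating along the path $(1,1)\to(x,1)\to(x,y)$ gives
$$f(x,y)\le(x+2y)\log N+O(N).$$
Integrating along $(1,1)\to(1,y)\to(x,y)$ gives the same bound with $2x+y$ in place of $x+2y$. The mean of the two bounds yields
$$f(x,y)\le\tfrac32N\log N+O(N).$$
This contradicts (10) as $t\to T$. ∎

## 5. Proof of Theorem 3

Uniqueness forces a Lyapunov solution to inherit any reflection symmetry of $H$. We show that this can be incompatible with (3). The idea of testing a symmetric optimal path against transverse perturbations is due to Maier and Stein [10]. In our examples the test fails arbitrarily close to the equilibrium.

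In this section $u=(s,z)$ and $P=(p,q)$ denote the splitting given by the reflection.

**Lemma 8.** *Let $H(s,z,p,q)$ be admissible and invariant under $(z,q)\mapsto(-z,-q)$, and let $0$ be asymptotically stable for its drift. Assume the following.*

1. *On $\{z=q=0\}$ we have $H_{qq}=\kappa I$, $H_{qz}=A_2$ and $H_{zz}=w(s,p)I$, where $\kappa$ and $A_2$ are constant.*
2. *Some vector $v$ satisfies $|e^{tA_2}v|=1$ for all $t$.*
3. *The Hamiltonian $H^0(s,p)=H(s,0,p,0)$ has a local Lyapunov solution $g$. Some characteristic $(s(t),p(t))$ of $g$ tends to $0$ as $t\to-\infty$ and satisfies $w(s(t),p(t))\ge c_0|t|^{-3/2}$ for all sufficiently negative $t$, where $c_0>0$.*

*Then $H$ has no local Lyapunov solution.*

*Proof.* Suppose that $f$ is one. Then so is $f(s,-z)$, and by Lemma 5 the two agree near $0$. Hence $f_z(s,0)=0$, and $f(\cdot,0)$ is a local Lyapunov solution for $H^0$.

The Hamiltonian $H^0$ is admissible, and its drift is the restriction of $b$ to the invariant set $\{z=0\}$. By Lemma 5 again, $f(\cdot,0)-g$ is constant near $0$. So $(s(t),0,p(t),0)$ is a characteristic of $f$ for all sufficiently negative $t$.

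By symmetry, $H_{pq}$ and $H_{pz}$ vanish along this characteristic. Apply (3) on $[-2T,-T]$ with
$$\xi(t)=\big(0,\ \eta(t)e^{tA_2}v\big),\qquad \eta(t)=\sin(\pi t/T).$$
For large $T$ this gives
$$0\le\int_{-2T}^{-T}\Big(\frac{\dot\eta^2}\kappa-w\eta^2\Big)dt\le\frac{\pi^2}{2\kappa T}-\frac{c_0T}{2(2T)^{3/2}} .$$
The right side is negative for large $T$, a contradiction. ∎

### Proof of Theorem 3(a)

On the class $y_1+y_2=2$, put $x=1+s$, $y_1=1+z$ and $y_2=1-z$. The total rate of the reactions that increase $y_1$ is $3y_1^2y_2+y_2^3=4-4z^3$. The total rate of those that decrease it is $4+4z^3$. Thus
$$H=(1-z^2+3x^2)(e^p-1)+\big(3x(1-z^2)+x^3\big)(e^{-p}-1)+8(\cosh q-1)-8z^3\sinh q .$$
The mass-action system is
$$\dot s=-s^3+(2+3s)z^2,\qquad\dot z=-8z^3 .$$
Solutions are bounded, and $|z|$ decreases to $0$. For each $\varepsilon>0$, once $|z|$ is small enough we have $s\dot s\le-s^4/2$ whenever $|s|\ge\varepsilon$. So the origin is stable and attracts the whole class.

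The Hamiltonian has the required symmetry. Hypotheses 1 and 2 of Lemma 8 hold with $\kappa=8$, $A_2=0$ and
$$w=2(e^p-1)(3xe^{-p}-1).$$
The equation $H^0(s,g')=0$ is solved by
$$g'(s)=\log\frac{3x+x^3}{1+3x^2}=\frac{s^3}4+O(s^4),$$
and this $g$ has a strict local minimum at $0$. Along its characteristics,
$$\dot s=(3x+x^3)-(1+3x^2)=s^3,\qquad w=s^3+O(s^4).$$
The characteristic with $s(t)=(2|t|)^{-1/2}$ satisfies hypothesis 3, so Lemma 8 applies. ∎

### Proof of Theorem 3(b)

*The vector field.* Since $e^{tA}$ is bounded for $t\ge0$, the critical part of $A$ is a direct sum of zero blocks of size one and rotation generators of size two. There are at least two blocks, because $A$ is not elementary.

So, after a change of basis, $A=A_1\oplus A_2$, where $A_1$ is one such block, $A_2$ has another such block as a direct summand, and $A_2+A_2^T\le0$. In particular, hypothesis 2 of Lemma 8 holds. Define
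$$b(s,z)=\big(A_1s-|s|^4s+|z|^2s,\ \ A_2z-|z|^2z\big).$$
Along its flow,
$$\tfrac d{dt}|z|^2\le-2|z|^4,\qquad\tfrac d{dt}|s|^2=2|s|^2\big(|z|^2-|s|^4\big).$$
Hence $\max(|s|^4,|z|^2)$ does not increase, $z\to0$, and then $s\to0$. So $0$ is asymptotically stable.

*Realization by mass action.* Take species $X_j$ and $\bar X_j$ for $1\le j\le d$, with concentrations $x_j=1+u_j$ and $\bar x_j=1-u_j$. The Bernstein polynomials
$$\prod_{j}\binom5{\alpha_j}\Big(\frac{x_j}2\Big)^{\alpha_j}\Big(\frac{\bar x_j}2\Big)^{5-\alpha_j},\qquad\alpha\in\{0,\dots,5\}^d,$$
sum to $1$ and span the polynomials in $u$ of degree at most $5$ in each variable. So for a large constant $K$, each function $K\pm b_j/2$ is a positive combination of monomials in $(x,\bar x)$.

Put $m(u)=\prod_jx_j\bar x_j$. For each term of $m\cdot(K+b_j/2)$, introduce a reaction that has this term as its mass-action rate and converts one $\bar X_j$ into $X_j$. For each term of $m\cdot(K-b_j/2)$, do the same with one $X_j$ converted into $\bar X_j$. The factor $m$ ensures that the reactant complex contains the molecule being converted.

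This system has rank $d$. On the class $x_j+\bar x_j=2$, its Hamiltonian is $m(u)H$, where
$$H=\sum_{j=1}^d\big[2K(\cosh P_j-1)+b_j(u)\sinh P_j\big].$$
Its drift is $mb$, with $m>0$ and $m(0)=1$. So $u=0$ is an asymptotically stable positive equilibrium with linearization $A$. The PDE (1) is equivalent to $H(u,\nabla f)=0$.

*Non-existence.* The Hamiltonian $H$ is admissible and has the required symmetry. Hypothesis 1 of Lemma 8 holds with $\kappa=2K$ and $w=2\sum_js_j\sinh p_j$.

If $s$ is one-dimensional, then $H^0=0$ is solved by $\tanh(g'/2)=s^5/(2K)$. If $s$ is two-dimensional, the drift of $H^0$ is $\dot r=-r^5$, $\dot\theta=\omega$, and Lemma 7 applies with exponent $2m+1=5$. In both cases $H^0$ has a local Lyapunov solution $g$ with
$$\nabla g=\psi(s)|s|^4s+o(|s|^5),$$
where $\psi$ lies between two positive constants.

Take the characteristic of $g$ through a small point $s\ne0$. By Lemma 5, it tends to $0$ as $t\to-\infty$. Along it, $\dot s=A_1s+O(|s|^5)$. Since $A_1$ is skew-symmetric, $s\cdot\dot s=O(|s|^6)$, and so the derivative of $|s|^{-4}$ is bounded. For all sufficiently negative $t$ it follows that
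$$|s(t)|^4\ge\frac{c_1}{|t|},\qquad w\ge c_2|s(t)|^6\ge c_0|t|^{-3/2},$$
with positive constants $c_0,c_1,c_2$. This is hypothesis 3, and Lemma 8 completes the proof. ∎
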